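# Modulated fronts in the nonlocal Fisher–KPP equation for general kernels, near and far from the Turing threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct modulated travelling fronts of $u_t=u_{xx}+\mu u(1-\phi*u)$ that connect $u=1$ to a stationary periodic pattern. Faye and Holzer obtained such fronts for one explicit family of exponential kernels, for $\mu$ near the Turing threshold $\mu_c$, and for speeds $s\sqrt{\mu-\mu_c}$ with $s$ fixed above a critical value. They left general kernels open. We treat every even kernel with finite second moment, provided the cubic coefficient of the bifurcation is nonzero. We remove the critical value of $s$, and the construction is uniform over the whole unstable band and up to arbitrarily large speeds. It also applies to subcritical bifurcations and far from $\mu_c$. For the top-hat kernel and for the Faye–Holzer kernels, fronts exist for every $\mu>\mu_c$ and every speed $c>0$.

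## 1. Introduction

### 1.1 Setting

We study
$$u_t=u_{xx}+\mu u(1-\phi*u),\qquad x\in\mathbb R,\quad \mu>0,\tag{1}$$
under the standing assumption

**(K)** $\phi\in L^1(\mathbb R)$ is real and even, $\int\phi=1$, and $\int x^2|\phi|\,dx<\infty$.

Then $\hat\phi(\kappa)=\int\phi(x)e^{-i\kappa x}dx$ is real, even and $C^2$, and it is bounded together with its first two derivatives. The dispersion relation at $u=1$ is
$$d(\kappa,\mu)=-\kappa^2-\mu\hat\phi(\kappa).$$

A pair $(k_0,\mu_0)\in(0,\infty)^2$ is a *neutral point* if $d(k_0,\mu_0)=0$. It is *nonresonant* if $d(nk_0,\mu_0)\ne0$ for all integers $n\ge2$. It is a *Turing point* if $d(\kappa,\mu_0)<0$ for $\kappa\neq\pm k_0$ and $\partial_\kappa^2d(k_0,\mu_0)<0$. A Turing point, also written $(k_c,\mu_c)$, is the onset of instability described by hypothesis (H2) of [1].

The Landau coefficient of a nonresonant neutral point is
$$\omega=\mu_0\hat\phi(k_0)\left(2+2\hat\phi(k_0)-\mu_0\,\frac{\hat\phi(k_0)+\hat\phi(2k_0)}{d(2k_0,\mu_0)}\right).\tag{2}$$
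Suppose $\omega\neq0$, and write $\rho=d(k,\mu)$ for $(k,\mu)$ near $(k_0,\mu_0)$. By the standard Lyapunov–Schmidt reduction, nonconstant $2\pi/k$-periodic steady states close to $1$ exist exactly when $\rho\omega<0$. They are the translates of an even solution
$$u_{k,\mu}(x)=1+2\sqrt{|\rho/\omega|}\,\big(\cos kx+o(1)\big).\tag{3}$$
Our proof constructs $u_{k,\mu}$ again along the way.

A *modulated front* with speed $c$ is a solution $u=U(x-ct,x)$, where $U(\xi,x)$ is periodic in $x$ and converges to two different steady states as $\xi\to\pm\infty$.

### 1.2 Previous results

To my knowledge, the best existence result for modulated fronts of (1) between $1$ and a pattern is still that of Faye and Holzer [1, Theorem 1.3]. It concerns the kernels
$$\phi(x)=\tfrac{3a}{2}e^{-a|x|}-e^{-|x|},\qquad \tfrac23<a<\sqrt{2/3}.\tag{4}$$
(For larger $a$ there is no Turing point.) Let $s_*^2=2\hat\phi(k_c)\,\partial_\kappa^2d(k_c,\mu_c)$. For each fixed $s>s_*$ and for $\mu-\mu_c>0$ small depending on $s$, they obtain fronts with speed $s\sqrt{\mu-\mu_c}$. Their wavenumbers range over the leading-order approximation of the band $\{d(k,\mu)>0\}$. The proof rewrites (1) as a local PDE system. The extension to general kernels is posed as an open problem in [1, Section 5].

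For local equations, modulated fronts go back to Collet and Eckmann [2], Eckmann and Wayne [3], and Haragus and Schneider [4]. Hilder and Jansen recently treated fast fronts [5] and slow fronts with any fixed $s>0$ [6], again for local equations near onset.

The nonlocal centre manifold theorem of Faye and Scheel [7] requires exponentially localised kernels and finitely many central modes. For (1) with general kernels, travelling waves invading $u=0$ are constructed in [8, 9], and periodic steady states in [10]. The top-hat kernel is studied in detail in [11].

### 1.3 New results

**Theorem 1.** *Assume (K). Let $(k_0,\mu_0)$ be a nonresonant neutral point with $\omega\ne0$, put $\sigma=-\operatorname{sign}\omega$, and fix any $s>0$. Call $(k,\mu,c)$ admissible if $\sigma\rho>0$ and one of the following holds:*

*(a) $c\ge s$;*

*(b) $(k_0,\mu_0)$ is a Turing point and $c\ge s\big(|\mu-\mu_0|^{1/2}+|k-k_0|\big)$.*

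*There is a neighbourhood of $(k_0,\mu_0)$ with the following property. For every admissible triple with $(k,\mu)$ in this neighbourhood, (1) has a smooth positive solution $u=U(x-ct,x)$ such that $U(\xi,\cdot)$ is $2\pi/k$-periodic, $|U-1|\le3\sqrt{|\rho/\omega|}$, and, uniformly in $x$,*
$$U(\xi,x)\to u_{k,\mu}(x)\quad(\sigma\xi\to-\infty),\qquad U(\xi,x)\to1\quad(\sigma\xi\to+\infty).$$

*Moreover, suppose that along a sequence of admissible triples*
$$(k,\mu)\to(k_0,\mu_0),\qquad-\frac{|\rho|\,\partial_\kappa^2d(k,\mu)}{2c^2}\to\alpha,\qquad\frac{\partial_\kappa d(k,\mu)}{c}\to\beta.\tag{5}$$
*Then the fronts can be chosen so that, uniformly on $\mathbb R^2$,*
$$U(\xi,x)=1+2\sqrt{|\rho/\omega|}\,\Big(\operatorname{Re}\big[b(-|\rho|\xi/c)\,e^{ikx}\big]+o(1)\Big),\tag{6}$$
*where $b$ is the heteroclinic solution, given by Lemma 5, of*
$$-\alpha b''+(1-i\beta)b'=\sigma(1-|b|^2)b.\tag{7}$$

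Thus the pattern invades $u=1$ if $\omega<0$, and $u=1$ invades the pattern if $\omega>0$.

**Corollary 2 (near onset).** *Assume (K), and let $(k_c,\mu_c)$ be a Turing point with $\omega<0$. For every $s>0$ there is $\delta>0$ such that, whenever*
$$\mu_c<\mu<\mu_c+\delta,\qquad k>0,\quad d(k,\mu)>0,\qquad c\ge s\sqrt{\mu-\mu_c},$$
*there is a modulated front with speed $c$ in which $u_{k,\mu}$ invades $1$.*

**Corollary 3 (far from onset).**

*(i) Let $\phi$ be the top-hat kernel $\frac12\mathbf 1_{[-1,1]}$ or one of the kernels (4). Then there is a Turing point with $\omega<0$, so Corollary 2 applies. In addition, for every $\mu>\mu_c$ and every $c>0$ there is a modulated front with speed $c$ in which a nonconstant periodic steady state invades $1$.*

*(ii) Let $\phi$ satisfy (K) and $\int e^{\tau|x|}|\phi|\,dx<\infty$ for some $\tau>0$. For every $\mu$ with $\max_\kappa d(\kappa,\mu)>0$, outside a locally finite set, and for every $c>0$, there is a modulated front with speed $c$ between $1$ and a nonconstant periodic steady state.*

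In [1, Theorem 1.1] it is stated that $\omega<0$ for every kernel satisfying hypotheses (H1) and (H2) of that paper. This is not so, and both cases of Theorem 1 occur.

**Proposition 4.** *There is a smooth, strictly positive kernel satisfying (K) that has a Turing point with $\omega>0$. This point is the only solution of $d=\partial_\kappa d=0$ in $(0,\infty)^2$.*

Compared with [1], the following is new.

- The kernel is general. It may be discontinuous, change sign, or decay only algebraically.
- The restriction $s>s_*$ is removed, and one neighbourhood serves for all speeds from $s\sqrt{\mu-\mu_c}$ to infinity.
- The exact unstable band is covered, up to its edges.
- Subcritical bifurcations are covered.
- The parameter $\mu$ need not be close to $\mu_c$.

The patterns still have small amplitude, so far from onset their wavenumbers lie near the edge of an unstable band. We do not treat $\omega=0$, and we make no claim about uniqueness or stability of the fronts.

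### 1.4 Method

We use Fourier multipliers instead of spatial dynamics, as Scheel and Tao [12] did for stationary spikes. Quadratic terms are handled with mode filters in the manner of Schneider [13].

The main difficulty is the neutral phase mode of the pattern. It is usually controlled with exponential weights, which are unavailable under (K). We work instead with profiles of finite total variation. On such profiles, each nonlocal operator in the problem differs from a pointwise operator by an error that is small in $L^1$. This reduces (1) to an ODE with small $L^1$ forcing, and such forcing shifts the phase only by a finite amount.

## 2. The model equation with $L^1$ forcing

Fix $\alpha\ge0$, $\beta\in\mathbb R$ and $\sigma=\pm1$. Put
$$P=-\alpha\partial_T^2+(1-i\beta)\partial_T,\qquad f_*(z)=\sigma(1-|z|^2)z,$$
so that (7) reads $Pb=f_*(b)$. Let $p\in\{1,2\}$ be the order of $P$. Derivatives of maps on $\mathbb C$ are taken in the real sense.

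Let $\mathcal B$ be the Banach algebra of locally absolutely continuous functions $B:\mathbb R\to\mathbb C$ with
$$\|B\|_{\mathcal B}=\|B\|_\infty+\|B'\|_{L^1}<\infty.$$
Its elements have limits at $\pm\infty$.

### 2.1 Equilibria

The equilibria of (7) are the origin and the points of the unit circle.

Near the origin we use the coordinates $\mathbf x=(b,b')$ if $\alpha>0$, and $\mathbf x=b$ if $\alpha=0$. The eigenvalues are the roots of
$$-\alpha\nu^2+(1-i\beta)\nu=\sigma\tag{8}$$
and their conjugates. If $\nu=i\lambda$ with $\lambda$ real, the imaginary part of (8) gives $\lambda=0$, which is not a root. So no root is imaginary.

Near the circle we write $b=e^w$, which gives $Pw-\alpha w'^2=\sigma(1-e^{2\operatorname{Re}w})$. This is a closed system for $\mathbf x=(\operatorname{Re}w,w')\in\mathbb R^3$ if $\alpha>0$, and for $\mathbf x=\operatorname{Re}w$ if $\alpha=0$. The circle becomes the single point $\mathbf x=0$. With $y=\operatorname{Re}w$ and $\vartheta=\operatorname{Im}w'$, the linearisation is
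$$-\alpha y''+y'+2\sigma y+\beta\vartheta=0,\qquad-\alpha\vartheta'+\vartheta-\beta y'=0.\tag{9}$$
Its characteristic equation is
$$(2\sigma+\nu-\alpha\nu^2)(1-\alpha\nu)+\beta^2\nu=0.\tag{10}$$
At $\nu=i\lambda$, the real part of the left side is $2\sigma+2\alpha\lambda^2$. It vanishes only if $\sigma=-1$ and $\alpha\lambda^2=1$, and then the imaginary part is $\lambda(1+\alpha+\beta^2)\ne0$. Again no root is imaginary.

The number of roots of (8) or (10) in each half-plane is therefore independent of $\beta$, and can be read off at $\beta=0$. Let $A_-$ be the linearisation at the origin if $\sigma=1$, and at the circle if $\sigma=-1$. Let $A_+$ be the other linearisation. We obtain:

**(E)** All eigenvalues of $A_-$ have positive real part. The matrix $A_+$ is hyperbolic. Its stable subspace is nontrivial, and is one-dimensional if $\sigma=1$.

**Lemma 5.** *Equation (7) has a solution with $|b|<\sqrt2$ such that $b\to0$ as $\sigma T\to-\infty$ and $b\to1$ as $\sigma T\to+\infty$. The convergence is exponential, and $b'$ and $b''$ decay exponentially.*

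*Proof.* It suffices to find an orbit with $|b|<\sqrt2$ that connects the origin and the circle in the stated order. Indeed, by (E) the coordinates $\mathbf x$ then decay exponentially at both ends. The phase therefore converges at the circle, and a rotation makes the limit equal to $1$.

If $\alpha=0$, then $(|b|^2)'=\frac{2\sigma}{1+\beta^2}|b|^2(1-|b|^2)$, and any solution with $0<|b(0)|<1$ will do.

If $\alpha>0$, we use the classical energy
$$\mathcal E=\alpha|b'|^2-\tfrac\sigma2(1-|b|^2)^2,\qquad\mathcal E'=2|b'|^2.$$

Let $\sigma=1$. By the second equation in (9), the stable eigenvector of $A_+$ has $y\ne0$. So one branch of the stable manifold has $|b|<1$ for large $T$. On this branch $\mathcal E<0$, which excludes $|b|=1$. Hence $|b|<1$ and $\alpha|b'|^2<\frac12$ throughout. By LaSalle's principle, the backward limit set consists of equilibria with $\mathcal E<0$. The only such equilibrium is the origin.

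Let $\sigma=-1$, and take a nonzero orbit in the stable manifold of the origin. On it $\mathcal E<\frac12$, so it is bounded and $|b|<\sqrt2$. Its backward limit set consists of equilibria with $\mathcal E<\frac12$, and these lie on the circle. ∎

### 2.2 The forced equation

Fix this solution $b$, and let $L\zeta=P\zeta-Df_*(b)\zeta$. Rotation invariance gives $L(ib)=0$. Put
$$\mathcal Z=W^{p,1}(\mathbb R;\mathbb C)\times W^{p-1,1}(\mathbb R;\mathbb R).$$
For $(\eta,\vartheta)\in\mathcal Z$ we write $\theta(T)=\int_0^T\vartheta$.

**Lemma 6.** *There is a bounded real-linear map $J:L^1(\mathbb R;\mathbb C)\to\mathcal Z$ such that $(\eta,\vartheta)=Jg$ satisfies $L(\eta+i\theta b)=g$.*

*Proof.* We first solve $L\zeta=g$. Take $T_0>0$ large. On the half-line $\sigma T\le-T_0$, where $b$ is near $0$, use $\mathbf x=(\zeta,\zeta')$, or $\mathbf x=\zeta$ if $\alpha=0$.

On the half-line $I=\{\sigma T\ge T_0\}$, where $b$ is near $1$, put $\zeta=bw$. The equation becomes
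$$Pw-2\alpha(b'/b)w'+2\sigma|b|^2\operatorname{Re}w=g/b.\tag{11}$$
Here use $\mathbf x=(\operatorname{Re}w,w')$, or $\mathbf x=\operatorname{Re}w$ if $\alpha=0$.

On each half-line $\pm T\ge T_0$ we obtain a system
$$\mathbf x'=A(T)\mathbf x+\mathbf g,\qquad|\mathbf g|\le C|g|,\qquad A(T)\to A_\pm\quad(T\to\pm\infty).$$

By (E), $\partial_T-A_+$ has an integrable Green function. For large $T_0$, a Neumann series therefore gives a solution $\mathbf x\in W^{1,1}(T_0,\infty)$ that depends linearly and boundedly on $g$. If $\sigma=1$, we recover $w$ by setting $\operatorname{Im}w(T_0)=0$.

Continue $\zeta$ to all of $\mathbb R$ as a solution of the linear ODE. By (E), the backward evolution on $(-\infty,-T_0]$ decays exponentially. Variation of constants gives $\|\mathbf x\|_{W^{1,1}(-\infty,-T_0)}\le C\|g\|_{L^1}$.

Thus $\zeta\in W^{p,1}(\mathbb R\setminus I)$, $\operatorname{Re}w\in W^{p,1}(I)$ and $\operatorname{Im}w'\in W^{p-1,1}(I)$, with norms at most $C\|g\|_{L^1}$. When $\alpha=0$, the last bound is read off from (11).

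Let $\chi_I$ be a smooth cutoff supported in $I$ and equal to $1$ near its infinite end. Set $\theta=\chi_I\operatorname{Im}w$, $\vartheta=\theta'$ and $\eta=\zeta-i\theta b$. Near that end $\eta=b\operatorname{Re}w$. So $(\eta,\vartheta)\in\mathcal Z$, with the required bound. ∎

**Lemma 7.** *There are $\delta_0,C_0>0$ with the following property. Let $f\in C^2(\{|z|\le2\};\mathbb C)$ commute with rotations and with complex conjugation, and let $\|f-f_*\|_{C^2}\le\delta_0$. Let $r$ be the unique real zero of $f$ near $1$.*

*Then there is a $C_0$-Lipschitz map $S:\{\|g\|_{L^1}\le\delta_0\}\to\mathcal B$ such that $B=S(g)$ satisfies*
$$PB=f(B)+g,\qquad\|B-b\|_{\mathcal B}\le C_0\big(\|f-f_*\|_{C^2}+\|g\|_{L^1}\big).$$
*Moreover, $B\to0$ as $\sigma T\to-\infty$, and $|B|\to r$ as $\sigma T\to+\infty$.*

*Proof.* By symmetry, $f(0)=0$ and $f$ is real on the real axis. Hence $r$ exists and $|r-1|\le C\|f-f_*\|_{C^2}$.

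We look for $B=e^{i\theta}(rb+\eta)$ with $(\eta,\vartheta)\in\mathcal Z$ small. The equation becomes
$$\mathcal N(\eta,\vartheta):=P_\vartheta(rb+\eta)-f(rb+\eta)-e^{-i\theta}g=0,$$
where
$$P_\vartheta=P+i(1-i\beta)\vartheta-\alpha(2i\vartheta\partial_T+i\vartheta'-\vartheta^2).$$

Put $\delta_1=\|f-f_*\|_{C^2}+\|g\|_{L^1}$. We have $\mathcal N(0)=rf_*(b)-f(rb)-g$. The function $rf_*(z)-f(rz)$ vanishes at $z=0$ and at $z=1$, and it is $C\delta_1$-Lipschitz on $|z|\le\sqrt2$. So Lemma 5 gives $\|\mathcal N(0)\|_{L^1}\le C\delta_1$.

Since $W^{1,1}\subset L^\infty$ and $\|\theta\|_\infty\le\|\vartheta\|_{L^1}$, the map $\mathcal N$ is $C^1$ from a small ball of $\mathcal Z$ into $L^1$. Because $L(ib)=0$,
$$L(\eta+i\theta b)=L\eta+i(1-i\beta)\vartheta b-\alpha(2i\vartheta b'+i\vartheta'b).$$
The derivative of $\mathcal N$ at a point $\mathbf z$ of the ball differs from this linear map by at most $C(\|\mathbf z\|_{\mathcal Z}+\delta_1)$ in operator norm.

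For small $\delta_0$, the map $\tilde g\mapsto\tilde g-\mathcal N(J\tilde g)$ is therefore a $\frac12$-contraction of a fixed small ball in $L^1$. Its fixed point has norm $O(\delta_1)$ and is uniformly Lipschitz in $g$.

Finally, $(\eta,\vartheta)\mapsto e^{i\theta}(rb+\eta)$ is Lipschitz from bounded subsets of $\mathcal Z$ into $\mathcal B$, and $\eta(\pm\infty)=0$. ∎

## 3. Multiplier estimates

### 3.1 Passing to sequences

To prove Theorem 1, it suffices to show the following.

> Every sequence of admissible triples with $(k,\mu)\to(k_0,\mu_0)$ has a subsequence along which (5) holds and smooth fronts exist, with the stated limits and with the expansion (6).

Indeed, (6) and $2\sqrt2<3$ give the bound on $|U-1|$, and hence positivity. If no neighbourhood worked, a sequence of counterexamples would contradict the statement above. The last part of the theorem follows by applying the statement to every subsequence.

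Fix such a sequence and omit its index. All assertions below hold sufficiently far along the sequence. Constants $C$ are independent of the index and of the Fourier mode $n$. Write $d(\kappa)=d(\kappa,\mu)$ and
$$\varepsilon=|\rho|^{1/2},\qquad h=\varepsilon^2/c.$$
After passing to a subsequence, we are in one of two cases.

- **Case A:** $c$ is bounded away from $0$.
- **Case B:** $c\to0$, $(k_0,\mu_0)$ is a Turing point, $|k-k_0|\le Cc$ and $|\mu-\mu_0|\le Cc^2$.

In both cases $\varepsilon\le Cc$ and $|d'(k)|\le Cc$. In Case B this follows from Taylor's formula at $(k_0,\mu_0)$. Hence $h\to0$, and we may assume (5). We have $\alpha=0$ in Case A and $\alpha\ge0$ in Case B.

### 3.2 Spaces and multipliers

Let $\mathcal V$, $\mathcal L$ and $\mathcal A$ be the real Banach spaces of sequences $(V_n)_{n\in\mathbb Z}$ with $V_{-n}=\overline{V_n}$ and entries in $\mathcal B$, $L^1(\mathbb R)$ and $\mathbb C$ respectively. The norm is the sum of the norms of the entries.

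With the product $(VW)_n=\sum_lV_lW_{n-l}$, both $\mathcal V$ and $\mathcal A$ are Banach algebras, and multiplication $\mathcal V\times\mathcal L\to\mathcal L$ is bounded. We identify $\mathcal L$ with $L^1(\mathbb R;\mathcal A)$, and $\mathcal A$ with the constants in $\mathcal V$. Each $V\in\mathcal V$ is a continuous $\mathcal A$-valued function with limits at $\pm\infty$.

Let $M$ be the algebra of Fourier transforms of finite measures on $\mathbb R$, with the total variation norm. This norm is invariant under affine changes of variable. Put $D=-i\partial_T$. For $m\in M$, the convolution operator $m(D)$ has norm at most $\|m\|_M$ on $L^1$, $L^\infty$ and $\mathcal B$. It multiplies limits at $\pm\infty$ by $m(0)$.

When these operators and constant-coefficient differential operators are composed on bounded functions, their symbols multiply. This is seen by testing against Schwartz functions.

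Define
$$[m]=\left\|\frac{m(\lambda)-m(0)}{\lambda}\right\|_M.$$
We use four facts.

- **(M1)** $\|m\|_M\le C\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}$. This is the Carlson–Beurling inequality.
- **(M2)** $[m]\le\|m'\|_M$, because the quotient equals $\int_0^1m'(t\lambda)\,dt$.
- **(M3)** If $m=0$ on $[-N,N]$, then $[m]\le C\|m\|_M/N$. To see this, extend $1/\lambda$ from $|\lambda|\ge1$ to an $H^1$ function and rescale.
- **(M4)** $\|m(D)B-m(0)B\|_{L^1}\le[m]\,\|B'\|_{L^1}$ for $B\in\mathcal B$. To see this, apply the quotient, as a multiplier, to $DB$.

A family $m=(m_n)$ with $m_{-n}(-\lambda)=\overline{m_n(\lambda)}$ acts by $(mV)_n=m_n(D)V_n$. We put $\|m\|=\sup_n\|m_n\|_M$ and $[m]=\sup_n[m_n]$. The *frozen* family is $m^0=(m_n(0))$. By (M4),
$$\|m-m^0\|_{\mathcal V\to\mathcal L}\le[m].\tag{12}$$

### 3.3 The profile equation

We look for solutions
$$u=1+\varepsilon|\omega|^{-1/2}\sum_nV_n(T)e^{inkx},\qquad T=-h(x-ct),\qquad V\in\mathcal V.\tag{13}$$
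On the $n$th mode, $\partial_t$ acts as $i\varepsilon^2D$ and $-i\partial_x$ acts as $nk-hD$. So $u$ solves (1) in the sense of distributions if, mode by mode,
$$\ell V=\varepsilon Q(V,V),\tag{14}$$
where
$$\ell_n(\lambda)=i\varepsilon^2\lambda-d(nk-h\lambda),\qquad Q(V,W)=-\mu|\omega|^{-1/2}\,V\,(\Phi W),\qquad\Phi_n(\lambda)=\hat\phi(nk-h\lambda).$$

Let $q=\varepsilon^{-2}\ell_1$. Then
$$q(0)=-\sigma,\qquad q'(0)=i+d'(k)/c,\qquad q''(\lambda)=-\varepsilon^2c^{-2}d''(k-h\lambda).$$
The symbol of $P$ is $P(\lambda)=\alpha\lambda^2+(i+\beta)\lambda$. Using also $\operatorname{Im}q=\lambda$, we get
$$q\to P-\sigma\ \text{ in }C^2_{\rm loc},\qquad|q(\lambda)|\ge|\lambda|,\qquad|q'(\lambda)|\le C(1+|\lambda|).\tag{15}$$

Fix an even real $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$. Put $\psi_N(\lambda)=\psi(\lambda/N)$ and
$$R=\psi_{2N}\,(q-P+\sigma).$$
Then $R(0)=0$. For each fixed $N$, (15), (M1) and (M2) give $[R]\to0$. We may therefore let $N\to\infty$ along the sequence so slowly that
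$$[R]\to0,\qquad hN\to0.\tag{16}$$

Let $\chi^\pm(\kappa)=\psi\big(8(\kappa\mp k_0)/k_0\big)$. Define two filters,
$$\pi_n=\mathbf 1_{|n|=1}\,\psi_N,\qquad\chi_n(\lambda)=\begin{cases}\mathbf 1_{|n|=1}&\text{in Case A},\\(\chi^++\chi^-)(nk-h\lambda)&\text{in Case B},\end{cases}$$
and two partial inverses of $\ell$,
$$G_n=\frac{1-\chi_n}{\ell_n},\qquad H_n=\varepsilon^2\,\frac{\chi_n-\pi_n}{\ell_n}.$$
Each quotient is set to $0$ where its numerator vanishes. By (16), $\chi_n=\pi_n=\mathbf 1_{|n|=1}$ on $[-N,N]$. In particular, $H_n=0$ there.

**Lemma 8.** *We have*
$$\|\pi\|+\|\Phi\|+\|G\|\le C,\qquad[\pi]+[\Phi]+[G]+\|H\|+[H]\to0.$$

*Proof.* By scaling and (M2), $\|\pi\|=\|\psi\|_M$, $[\pi]\le C/N$, $\|\Phi\|\le\|\phi\|_{L^1}$ and $[\Phi]\le h\|x\phi\|_{L^1}$.

*The family $G$ in Case A.* Here $G_{\pm1}=0$. For $|n|\ne1$, use the variable $\nu=\varepsilon^2\lambda$, so that $\ell_n=i\nu-d(\kappa)$ with $\kappa=nk-\nu/c$.

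We claim that $|\ell_n|\ge1/C$. Otherwise, along a subsequence, there are $n$ and $\nu$ with $\nu\to0$ and $d(\kappa)\to0$. Then $\kappa$ and $n$ are bounded, and in the limit $d(nk_0,\mu_0)=0$ for some $|n|\ne1$. This contradicts nonresonance or $d(0,\mu_0)=-\mu_0$.

Since also $|\ell_n|\ge|\nu|$ and $|\ell_n|\ge\kappa^2-C$, we have
$$|\ell_n|\ge(1+|\nu|+\kappa^2)/C,\qquad|\partial_\nu\ell_n|\le C(1+|\kappa|),\qquad|\partial_\nu^2\ell_n|\le C.$$
So $1/\ell_n$ and its first two $\nu$-derivatives are bounded by $C/(1+|\nu|)$. Now (M1) and (M2) give $\|G\|\le C$ and $[G]\le C\varepsilon^2$.

*The family $G$ in Case B.* Use the variable $\kappa=nk-h\lambda$, so that
$$\ell_n=ic(nk-\kappa)-d(\kappa).\tag{17}$$
On the support of $1-\chi^+-\chi^-$, the Turing property gives $|\ell_n|\ge|d(\kappa)|\ge(1+\kappa^2)/C$. Also $|\partial_\kappa\ell_n|\le C(1+|\kappa|)$ and $|\partial_\kappa^2\ell_n|\le C$. Hence $G_n$ is bounded in $H^2(d\kappa)$. This gives $\|G\|\le C$ and $[G]\le Ch$.

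*The family $H$.* By (M3), it suffices to prove $\|H\|\to0$. Let $\tilde\chi=1$ in Case A and $\tilde\chi(\lambda)=\chi^+(k-h\lambda)$ in Case B. The function $(\tilde\chi-\psi_N)/q$ vanishes on $[-N,N]$. By (15), it and its derivative are bounded by $C/|\lambda|$. So its $M$-norm is at most $CN^{-1/2}$, by (M1). The same holds for its counterpart on the mode $n=-1$. This settles Case A.

In Case B, the remaining terms are $\varepsilon^2\chi^+(\kappa)/\ell_n$ for $n\ne1$ and, symmetrically, $\varepsilon^2\chi^-(\kappa)/\ell_n$ for $n\ne-1$. Consider the first kind and put $y=\kappa-k_0$. On the support of $\chi^+$,
$$|nk-\kappa|\ge k_0/2,\qquad-d(\kappa)\ge y^2/C-Cc^2,\qquad|d'(\kappa)|\le C(|y|+c^2).$$
By (17), it follows that $|\ell_n|\ge(c+y^2)/C$ and $|\partial_\kappa\ell_n|\le C(c+y^2)^{1/2}$. Therefore $m=\chi^+/\ell_n$ satisfies
$$|m|\le C(c+y^2)^{-1},\qquad|\partial_\kappa m|\le C(c+y^2)^{-3/2}.$$
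The corresponding $L^2(d\kappa)$ norms are at most $Cc^{-3/4}$ and $Cc^{-5/4}$. By (M1), $\|\varepsilon^2m\|_M\le C\varepsilon^2/c=Ch\to0$. ∎

## 4. Proof of Theorem 1

### 4.1 A system that implies the profile equation

For $B\in\mathcal B$, let $\iota B\in\mathcal V$ have the entry $B$ at $n=1$, the entry $\bar B$ at $n=-1$, and zeros elsewhere. Given $(B,Y)\in\mathcal B\times\mathcal V$, define
$$X=\pi\iota B+HY,\qquad W=G\big(Q(X,X)+\varepsilon Y\big),\qquad V=X+\varepsilon W,\tag{18}$$
and
$$\mathcal F(B,Y)=Q(X,W)+Q(W,X)+\varepsilon Q(W,W).$$

**Lemma 9.** *If*
$$Y=\mathcal F(B,Y)\qquad\text{and}\qquad PB-\sigma B+R(D)B=Y_1,\tag{19}$$
*then $V$ solves (14).*

*Proof.* We first show that $\chi Q(X,X)=0$. In Case A, $X$ has only the modes $\pm1$, so $Q(X,X)$ has only the modes $0$ and $\pm2$.

In Case B, let $\Sigma=\{\kappa:||\kappa|-k_0|\le k_0/4\}$. The Fourier transforms of $X_n$ and $(\Phi X)_n$ are supported in $\{\lambda:nk-h\lambda\in\Sigma\}$. Hence the Fourier transform of $Q(X,X)_n$ is supported in $\{\lambda:nk-h\lambda\in\Sigma+\Sigma\}$. The compact sets $\Sigma$ and $\Sigma+\Sigma$ are disjoint, which proves the claim.

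Next, $\psi_Nq=\psi_N(P-\sigma+R)$. So the second equation in (19) gives $\ell\pi\iota B=\varepsilon^2\pi Y$. Adding $\ell HY=\varepsilon^2(\chi-\pi)Y$, we obtain $\ell X=\varepsilon^2\chi Y$. Therefore
$$\ell V=\varepsilon^2\chi Y+\varepsilon(1-\chi)\big(Q(X,X)+\varepsilon Y\big)=\varepsilon\big(Q(X,X)+\varepsilon Y\big).$$
By the first equation in (19), the right side equals $\varepsilon Q(V,V)$. ∎

### 4.2 Eliminating $Y$

Let $\mathcal F^0:\mathbb C\times\mathcal A\to\mathcal A$ be the restriction of $\mathcal F$ to constants. It is obtained by freezing all the multipliers:
$$\pi_n^0=\mathbf 1_{|n|=1},\qquad H^0=0,\qquad\Phi_n^0=\hat\phi(nk),\qquad G^0_{\pm1}=0,\qquad G^0_n=-\frac1{d(nk)}\quad(|n|\ne1).$$
In particular, $\mathcal F^0$ depends only on $(k,\mu)$.

**Lemma 10.** *Fix $K\ge2$. For $\|B\|_{\mathcal B}\le K$, the equation $Y=\mathcal F(B,Y)$ has a solution with $\|Y\|_{\mathcal V}\le C$, of the form*
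$$Y(T)=Y^0(B(T))+\Delta(B)(T).$$
*Here $Y^0(z)=\mathcal F^0(z,Y^0(z))$, and the following hold.*

*(i) The function $f(z)=\sigma z+Y^0_1(z)$ commutes with rotations and conjugation, and $f\to f_*$ in $C^2(\{|z|\le K\})$.*

*(ii) As a map from $\{\|B\|_{\mathcal B}\le K\}$ to $\mathcal L$, $\Delta$ has supremum $o(1)$ and Lipschitz constant $o(1)$.*

*Proof.* By Lemma 8, $\mathcal F$ is a real polynomial map of fixed degree with uniformly bounded coefficients. It depends on $Y$ only through $HY$ and $\varepsilon GY$. Hence $\|D_Y\mathcal F\|=o(1)$ on bounded sets.

Choose $K_1$ with $\|\mathcal F(B,0)\|\le K_1$ for $\|B\|\le K$. Then $\mathcal F(B,\cdot)$ is a $\frac12$-contraction of $\{\|Y\|\le2K_1\}$. Its fixed point $Y(B)$ is uniformly Lipschitz in $B$. For a constant $B=z$ the fixed point is constant, and we call it $Y^0(z)$.

*Proof of (i).* The map $\mathcal F^0$ is equivariant under $(z,Y_n)\mapsto(e^{i\theta}z,e^{in\theta}Y_n)$. It also commutes with conjugation, because the frozen symbols are real. Uniqueness of the fixed point gives the symmetries of $f$.

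By the implicit function theorem, $Y^0$ is smooth, with uniformly bounded first and second derivatives. Let $Q^0$ be the frozen version of $Q$, and put $W^*=G^0Q^0(\iota z,\iota z)$. Then
$$Y^0(z)=Q^0(\iota z,W^*)+Q^0(W^*,\iota z)+O(\varepsilon)\quad\text{in }C^2.$$
The sequence $W^*$ has only the modes $0$ and $\pm2$, with
$$W^*_0=-2|\omega|^{-1/2}\hat\phi(k)|z|^2,\qquad W_2^*=|\omega|^{-1/2}\,\frac{\mu\hat\phi(k)}{d(2k)}\,z^2.$$
Consequently,
$$Y_1^0(z)=-\mu|\omega|^{-1/2}\Big[(1+\hat\phi(k))\,zW_0^*+(\hat\phi(k)+\hat\phi(2k))\,\bar zW_2^*\Big]+O(\varepsilon).$$
By (2), this converges in $C^2$ to $(\omega/|\omega|)|z|^2z=-\sigma|z|^2z$.

*Proof of (ii).* Define
$$E(B,Y)(T)=\mathcal F(B,Y)(T)-\mathcal F^0\big(B(T),Y(T)\big).$$
Expand $\mathcal F$ into finitely many multilinear terms. Each is built from products and from the operators $\pi,\Phi,G,H$. In each term, replace these operators by their frozen versions one at a time.

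This writes $E$ as a finite sum of multilinear terms, each containing exactly one factor $m-m^0$. By (12) and Lemma 8, this factor maps $\mathcal V$ to $\mathcal L$ with norm $o(1)$. The operations applied before it are uniformly bounded on $\mathcal V$. Those applied after it are multipliers or products with elements of $\mathcal V$, and these are uniformly bounded on $\mathcal L$. Thus, on bounded sets, $E:\mathcal B\times\mathcal V\to\mathcal L$ has supremum and Lipschitz constant $o(1)$.

Now take $Y=Y(B)$ and $\Delta(T)=Y(T)-Y^0(B(T))$. Subtracting the two fixed point equations gives
$$\Delta(T)=E(B,Y)(T)+\Gamma(T)\Delta(T),$$
where
$$\Gamma(T)=\int_0^1D_Y\mathcal F^0\big(B(T),(1-t)Y^0(B(T))+tY(T)\big)\,dt.$$
We have $\|\Gamma(T)\|_{\mathcal A\to\mathcal A}\le\frac12$. Also, $\Gamma$ is uniformly Lipschitz in $B$, in the supremum norm over $T$. Statement (ii) now follows from $\Delta=(1-\Gamma)^{-1}E(B,Y(B))$. ∎

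### 4.3 Conclusion

Take $b$, $\delta_0$ and $C_0$ from Section 2, for the limits $\alpha,\beta$ in (5). Apply Lemma 10 with $K=\|b\|_{\mathcal B}+2C_0\delta_0+2$. System (19) reduces to
$$PB=f(B)+\mathcal R(B),\qquad\mathcal R(B)=\Delta(B)_1-R(D)B.\tag{20}$$
By Lemma 10(ii), (M4) and (16), the map $\mathcal R:\{\|B\|_{\mathcal B}\le K\}\to L^1$ has supremum and Lipschitz constant $o(1)$.

By Lemma 10(i), Lemma 7 applies to $f$. So $g\mapsto\mathcal R(S(g))$ is a contraction of $\{\|g\|_{L^1}\le\delta_0\}$, and its fixed point $g$ has norm $o(1)$. Then $B=S(g)$ solves (20), and $\|B-b\|_{\mathcal B}\to0$. By Lemma 9, formulas (18) and (13) define a distributional solution $u=U(x-ct,x)$ of (1).

*Shape.* We have $V=\pi\iota B+HY+\varepsilon W=\pi\iota b+o(1)$ in $\mathcal V$. Since $b$ is bounded and uniformly continuous, $\psi_N(D)b\to b$ uniformly. This proves (6).

*Limits.* Let $V^0(z)\in\mathcal A$ be given by (18) with $(B,Y)=(z,Y^0(z))$. The function $\Delta(B)$ is integrable and has limits at $\pm\infty$, so these limits vanish. Hence $V(\pm\infty)=V^0(B(\pm\infty))$.

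As $\sigma T\to-\infty$, that is, as $\sigma\xi\to+\infty$, the limit is $V^0(0)=0$. Thus $U\to1$.

At the other end, $B\to re^{i\theta_\infty}$ with $\theta_\infty=o(1)$. Replace $V_n$ by $e^{-in\theta_\infty}V_n$. This preserves (14) and (6), and it makes the limit equal to $V^0(r)$.

Since $f(r)=0$, the constant pair $(r,Y^0(r))$ solves (19). By Lemma 9, $V^0(r)$ therefore defines a $2\pi/k$-periodic steady state. Its Fourier coefficients are real, so it is even. It has the form (3) and depends only on $(k,\mu)$. This is $u_{k,\mu}$. Convergence in $\mathcal A$ implies uniform convergence in $x$.

*Regularity.* The function $u$ is bounded and continuous on $\mathbb R^2$, and $u_t-u_{xx}=\mu u(1-\phi*u)$. Convolution with $\phi\in L^1$ preserves uniform Hölder spaces. Iterating the interior estimates for the heat equation shows that $u$ is smooth. So is $U(\xi,x)=u((x-\xi)/c,x)$. ∎

## 5. Proofs of the corollaries and of Proposition 4

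**Proof of Corollary 2.** At a Turing point,
$$d(k,\mu)\le-(k-k_c)^2/C+C|\mu-\mu_c|\qquad\text{for all }k>0.$$
So $d(k,\mu)>0$ forces $|k-k_c|\le C\sqrt{\mu-\mu_c}$. Apply Theorem 1(b) with $s/(1+C)$ in place of $s$. ∎

For the remaining proofs, put $F(k)=-\hat\phi(k)/k^2$, so that $d(k,\mu)=k^2(\mu F(k)-1)$. A Turing point corresponds to a unique, positive, nondegenerate global maximum of $F$ on $(0,\infty)$, with $\mu_c=1/F(k_c)$.

Using $\mu_0\hat\phi(k_0)=-k_0^2$, formula (2) becomes
$$\omega=-k_0^2\left(3-2A-\frac5{4-\gamma}\right),\qquad A=-\hat\phi(k_0)>0,\qquad\gamma=\frac{\hat\phi(2k_0)}{\hat\phi(k_0)}.\tag{21}$$

**Proof of Corollary 3(i).** Given $\mu>\mu_c$, let $k_0=\sup\{k:d(k,\mu)>0\}$. Then $(k_0,\mu)$ is a neutral point, and there are $k$ arbitrarily close to $k_0$ with $d(k,\mu)>0$. If this point is nonresonant and has $\omega<0$, then Theorem 1(a) with $s=c$ gives the front. It remains to check these two properties and the assertion about the Turing point.

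*The top-hat kernel.* Here $\hat\phi(k)=\sin k/k$. On $(\pi,2\pi)$ we have $(\log F)''=3/k^2-1/\sin^2k<0$. Elsewhere on $(0,\infty)$, $F\le(2\pi)^{-3}<F(3\pi/2)$. So there is a Turing point.

At any neutral point, the inequality $|\sin nk_0|\le n|\sin k_0|$ gives $d(nk_0,\mu_0)\le(1-n^2)k_0^2<0$ for $n\ge2$. Also $\gamma=\cos k_0\le1$ and $A<1/\pi$. The bracket in (21) therefore exceeds $3-2/\pi-5/3>0$.

*The kernels (4).* Put $y=k^2$, $m=2-3a^2\in(0,\frac23)$ and $y_*=a^2/m>\frac23$. Then
$$F=\frac{m(y-y_*)}{y(y+a^2)(y+1)}.$$
For $y>y_*$, let $p_1=y/(y+a^2)$ and $p_2=y/(y+1)$. Both exceed $\frac25$. The function
$$y\,\frac{d}{dy}\log F=\frac y{y-y_*}-1-p_1-p_2$$
has negative derivative and decreases from $+\infty$ to $-2$. So $F$ has a unique nondegenerate maximum at some $k_c$, and it decreases strictly afterwards. Hence there is a Turing point, and every neutral point with $k_0\ge k_c$ is nonresonant.

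At such a point, $y/(y-y_*)\le1+p_1+p_2$. Therefore
$$\gamma=\frac{1+3y/(y-y_*)}{(1+3p_1)(1+3p_2)}\le\frac{4+3p_1+3p_2}{(1+3p_1)(1+3p_2)}<1+\frac3{(11/5)^2}<2.$$
Moreover,
$$A<\frac{my}{(y+a^2)(y+1)}\le\frac m{(1+a)^2}<\frac6{25}.$$
The bracket in (21) exceeds $3-\frac{12}{25}-\frac52>0$. ∎

**Proof of Corollary 3(ii).** Let $k_0$ be the largest zero of $d(\cdot,\mu)$. Then $(k_0,\mu)$ is a nonresonant neutral point. By (21), $\omega=0$ exactly when $\Omega(k_0)=0$, where
$$\Omega(k)=\big(3+2\hat\phi(k)\big)\big(4\hat\phi(k)-\hat\phi(2k)\big)-5\hat\phi(k).$$
The function $\hat\phi$ is real analytic, $\Omega(0)=10$, and $F$ is nonconstant. So $\Omega F'$ has only isolated zeros in $(0,\infty)$.

For bounded $\mu$, the point $k_0$ stays in a compact subset of $(0,\infty)$, and $\mu=1/F(k_0)$. Hence $\Omega(k_0)F'(k_0)\ne0$ outside a locally finite set of values of $\mu$. In that case $\omega\ne0$ and $d(\cdot,\mu)$ changes sign at $k_0$. So there are $k$ arbitrarily close to $k_0$ with $\rho\omega<0$, and Theorem 1(a) applies with $s=c$. ∎

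**Proof of Proposition 4.** Let $\phi_0$ be the convolution of $(\sin(x/4)/x)^4$ with $(1+x^2)^{-2}$, normalised to have integral $1$. It is smooth, even, and comparable to $(1+|x|)^{-4}$. Its Fourier transform is nonnegative and supported in $[-1,1]$.

Choose an even $F_0\in C_c^\infty(\mathbb R)$, $F_0\ge0$, with the following properties:

- on $[0,\infty)$, it is positive exactly on $(1,5)$;
- its only critical point in $(1,5)$ is a nondegenerate maximum at $k=2$;
- $F_0(2)=1$ and $F_0(4)=\frac34$.

Define $\phi$ by $\hat\phi(k)=\hat\phi_0(k)-\tau k^2F_0(k)$. The difference $\phi-\phi_0$ is $\tau$ times a fixed real, even Schwartz function with integral zero. So for small $\tau>0$, the kernel $\phi$ is smooth and positive, and it satisfies (K).

The positive part of $F$ is $\tau F_0$. Hence $(2,1/\tau)$ is a Turing point, and it is the only solution of $d=\partial_\kappa d=0$ in $(0,\infty)^2$. At this point $\gamma=4F_0(4)/F_0(2)=3$, so (21) gives $\omega=8(1+A)>0$. ∎

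## References

1. G. Faye, M. Holzer, *Modulated traveling fronts for a nonlocal Fisher-KPP equation: a dynamical systems approach*, J. Differential Equations 258 (2015); arXiv:1409.8143.
2. P. Collet, J.-P. Eckmann, *The existence of dendritic fronts*, Comm. Math. Phys. 107 (1986).
3. J.-P. Eckmann, C. E. Wayne, *Propagating fronts and the center manifold theorem*, Comm. Math. Phys. 136 (1991), 285–307.
4. M. Haragus-Courcelle, G. Schneider, *Bifurcating fronts for the Taylor–Couette problem in infinite cylinders*, Z. Angew. Math. Phys. 50 (1999).
5. B. Hilder, J. Jansen, *Fast-moving pattern interfaces close to a Turing instability in an asymptotic model for the three-dimensional Bénard–Marangoni problem*, arXiv:2410.02708.
6. B. Hilder, J. Jansen, *Slow-moving pattern interfaces in general directions for a two-dimensional Swift–Hohenberg-type equation*, arXiv:2604.09530.
7. G. Faye, A. Scheel, *Center manifolds without a phase space*, Trans. Amer. Math. Soc. 370 (2018), 5843–5885.
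8. H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, *The non-local Fisher–KPP equation: travelling waves and steady states*, Nonlinearity 22 (2009), 2813–2844.
9. M. Alfaro, J. Coville, *Rapid travelling waves in the nonlocal Fisher equation connect two unstable states*, arXiv:1205.2349.
10. F. Hamel, L. Ryzhik, *On the nonlocal Fisher–KPP equation: steady states, spreading speed and global bounds*, Nonlinearity 27 (2014).
11. D. J. Needham, J. Billingham, N. M. Ladas, J. C. Meyer, *The evolution problem for the 1D nonlocal Fisher-KPP equation with a top hat kernel. Part 1. The Cauchy problem on the real line*, arXiv:2304.10922.
12. A. Scheel, T. Tao, *Bifurcation to coherent structures in nonlocally coupled systems*, J. Dynam. Differential Equations 31 (2019), 1107–1127.
13. G. Schneider, *Error estimates for the Ginzburg–Landau approximation*, Z. Angew. Math. Phys. 45 (1994).
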